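# The toric decomposition theorem without projectivity: Lefschetz inequalities and an index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressler and Lunts showed that the direct image of the minimal complex under a subdivision of fans is a sum of shifted minimal complexes. For projective subdivisions the multiplicities are unimodal. We study them without projectivity. For simplicial source and target we prove three new Lefschetz-type statements: injectivity in degrees 2 and 3, and the strong Lefschetz property in dimension 5. This gives unimodality, and a complete classification of the multiplicities, up to dimension 9; the previous bound was 5. For arbitrary subdivisions, in every even dimension, we prove a Hodge index theorem for the multiplicity spaces.

## 1. Introduction

Linear functions have degree 1 throughout. Let $\pi:\Phi\to\Psi$ be a subdivision of fans. For rational fans, Bressler and Lunts [BL0, Theorem 3.3.1] proved that
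$$\pi_*\mathcal K_\Phi\;\cong\;\bigoplus_{\sigma\in\Psi}W_\sigma\otimes\mathcal K_\Psi[\sigma]$$
for graded vector spaces $W_\sigma$. Rationality was removed in [BBFK1, BL1].

For a $d$-dimensional fan $\Sigma$ with convex support, put
$$W(\Sigma)=\operatorname{im}\big(IH(\Sigma,\partial\Sigma)\to IH(\Sigma)\big),\qquad w_j=\dim W^j(\Sigma).$$
With the standard normalization of shifts, $W_\sigma=W(\Phi|_\sigma)$ [K, Lemma 2.6]. The intersection pairing $W^j\times W^{d-j}\to\mathbb R$ is perfect, so $w_j=w_{d-j}$. If $\Sigma$ subdivides a nonzero pointed cone, then $w_0=0$. When $\Phi$ and $\Psi$ are simplicial, $(w_j)$ is Stanley's local $h$-vector [S, dCMM].

### Previous results

If $\pi$ is projective, then $W_\sigma$ satisfies hard Lefschetz and the Hodge–Riemann relations, so $(w_j)$ is unimodal. See [S, KS] for unimodality in the rational case, Karu [K] for the general theorem, and [AHL] for an abstract version.

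Without projectivity, unimodality is open even for triangulations of a simplex. It is a case of Stanley's Conjecture 5.4 in [S]. Athanasiadis disproved that conjecture for quasi-geometric triangulations and asked whether it holds for vertex-induced ones, which include all geometric ones [At, Question 3.5].

The best result I know is due to Larson and Stapledon [LS]. They prove $w_1\le w_2$, hence unimodality for $d\le5$. They also prove the strong Lefschetz property of the generic local face module for $d\le4$, and conjecture it for all $d$ in characteristic 0.

### New results

**Theorem A.** *Let $\Gamma$ be a vertex-induced triangulation of a simplex with $d$ vertices. Let $L$ be its generic local face module in characteristic $2$ or $0$, and let $\ell$ be a generic linear form. Then*
$$\ell:L^k\to L^{k+1}\ \text{ is injective whenever } k\le3 \text{ and } 2k<d.$$
*In particular $w_2\le w_3$ for all $d\ge5$, and $w_3\le w_4$ for all $d\ge7$. Moreover, $L$ has the weak Lefschetz property for $d\le8$ and the strong Lefschetz property for $d\le5$.*

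In characteristic 2 all three bounds are sharp. The examples of [LS] violate the strong property at $d=6$, and the weak property at $d=9$, $k=4$.

Every symmetric unimodal sequence of nonnegative integers with $w_0=0$ comes from a regular triangulation [C]. So Theorem A gives a classification.

**Corollary.** *Let $1\le d\le9$. The multiplicity sequences $(w_0,\dots,w_d)$ that occur at $d$-dimensional cones, for proper birational toric morphisms between simplicial toric varieties, are exactly the symmetric unimodal sequences of nonnegative integers with $w_0=0$.*

The next theorem assumes neither projectivity, rationality nor simpliciality.

**Theorem B.** *Let $\Sigma$ be any fan of dimension $d=2k$ with convex support. The intersection form on $W^k(\Sigma)$ has signature $\sum_j(-1)^jw_j$. Consequently*
$$w_k\ \ge\ w_{k-1}-w_{k-2}+w_{k-3}-\cdots .$$

The form therefore has the signature that the Hodge–Riemann relations would predict, even if there is no ample class. For complete fans, signature formulas appear in [LR, W] (projective fans) and [BR] (unimodular fans). The simplicial case $d=4$ is closely related to [IS]. For rational fans one may expect another proof through Hodge modules; ours is combinatorial.

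**Theorem C.** *Let $\Sigma$ be a simplicial subdivision of any pointed cone of dimension $d\ge2$. For generic conewise linear functions $\ell_1,\dots,\ell_{d-2}$, their product is an isomorphism $W^1\to W^{d-1}$. Hence $w_1\le w_j$ for $1\le j\le d-1$.*

Together the theorems give unimodality, without projectivity, in the following ranges.

| Source | Target | Unimodal for |
|---|---|---|
| simplicial | simplicial | $d\le9$ |
| simplicial | arbitrary | $d\le5$ |
| arbitrary | arbitrary | $d\le4$ |

Unimodality in all dimensions is not proved here.

Theorem A builds on the characteristic 2 method of Papadakis and Petrotou [PP], as developed in [KX, LS, AKOPP]. That method detects only monomials satisfying a matching condition. Our new step starts from a monomial that violates the condition as little as possible and produces a *partial* stress on a proper face of the simplex. A Frobenius operator then turns partial stresses into genuine ones.

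## 2. Local face modules

Let $V$ be a set of $d\ge1$ *labels*. A vertex-induced triangulation is a simplicial complex $\Gamma$ with a nonempty *carrier* $c(x)\subseteq V$ for each vertex $x$, subject to the following condition. For each nonempty $G\subseteq V$, the induced subcomplex $\Gamma_G$ on $\{x:c(x)\subseteq G\}$ is a ball of dimension $|G|-1$. Its interior faces are exactly the faces $F$ with $c(F):=\bigcup_{x\in F}c(x)=G$.

We identify vertices with variables and faces with squarefree monomials. The carrier of a monomial is that of its support. A monomial is *interior* if its carrier is $V$.

Let $K=\mathbb F_2(a_{ix},\lambda_x)$, with independent indeterminates, and let $R=K[\Gamma]$ be the face ring. Put
$$\theta_i=\sum_{x:\,i\in c(x)}a_{ix}\,x\quad(i\in V),\qquad \ell=\sum_x\lambda_x x .$$
Let $I\subset R$ be the ideal spanned by interior monomials. Let $I_j$ be the ideal spanned by monomials whose carrier contains $V\setminus j$. The *local face module* $L$ is the image of $I$ in $R/\theta R$. Replacing $\mathbb F_2$ by $\mathbb Q$ gives the characteristic 0 version.

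Everything below applies equally to each $\Gamma_G$, over the same field. We use three known facts.

**(F1)** [S; LS, §2] The $\theta_i$ form a linear system of parameters, so their restrictions to any face span the linear forms in its variables. The ring $R/\theta R$ is spanned by faces and vanishes in degrees $\ge d$. We have $\dim L^j=w_j$, and there is a perfect $R$-invariant pairing $L^j\times L^{d-j}\to K$.

**(F2)** [LS, §2.2] Let $\hat\Gamma$ be the sphere obtained by coning off $\partial\Gamma$ with a new vertex $z$, and put $\hat\theta_i=\theta_i+z$. Then $K[\hat\Gamma]/(\hat\theta)$ is a Poincaré duality algebra with top degree $d$. In it, the annihilator of $z$ is the image of $I$.

**(F3)** [LPS] The kernel of $I\to L$ is $\sum_j\theta_jI_j$.

A *weight* of degree $r$ is a linear functional $t:R_r\to K$. Homogeneous polynomials act on weights by $(ft)(m)=t(fm)$. A weight is a *stress* if every $\theta_i$ kills it. It is *null* if it vanishes on $I$. The dual of $L^r$ is the space of stresses of degree $r$ modulo the null ones. By (F1), injectivity of $\ell:L^k\to L^{k+1}$ is equivalent to:

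$(\ast_k)$ *If $v$ is a stress of degree $d-k$ and $\ell v$ is null, then $v$ is null.*

**Lemma 2.1.** *A function $t$ on the interior faces of size $r$ extends to a stress, provided that $t(\eta F)=0$ for every face $F$ of size $r-1$ in each of the following cases:*

1. *$F$ is interior, and $\eta\in\operatorname{span}(\theta_i)$ involves no variable of $F$;*
2. *$c(F)=V\setminus j$ and $\eta=\theta_j$.*

In both cases $\eta F$ is a linear combination of interior faces, so the condition makes sense.

*Proof.* Let $I^{\ge s}$ be spanned by the interior monomials with at least $s$ distinct variables. Then
$$I^{\ge s}/I^{\ge s+1}=\bigoplus_F F\cdot K[x:x\in F],$$
summed over the interior faces of size $s$. Consider Koszul homology with respect to $\theta$. By (F1), the summand indexed by $F$ has $H_0=K\cdot F$, in degree $s$. Its $H_1$ lies in degree $s+1$ and consists of the forms $\eta$ involving no variable of $F$.

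Hence, in degree $r$, the group $H_0(I/I^{\ge r})$ vanishes, and $H_1(I/I^{\ge r})$ is spanned by the pairs $(\eta,F)$ in case 1. By the long exact sequence, $(I/\theta I)_r$ is the span of the interior faces of size $r$ modulo the relations of case 1.

The same filtration shows that $I_j/\theta I_j$ is spanned by faces. Since $\theta_jI_j\subseteq I$, we have $\theta_j\cdot\theta I_j\subseteq\theta I$. By (F3), the kernel of $(I/\theta I)_r\to L^r$ is therefore spanned by the relations of case 2. So $t$ defines a functional on $L^r$, which we extend to $(R/\theta R)_r$. ∎

Call a monomial $m$ *spread on* $U\subseteq V$ if each label $i\in U$ can be assigned to a variable $x$ of $m$ with $i\in c(x)$, so that a variable of exponent $e$ receives at most $2e$ labels. *Spread* means spread on $V$. Spread monomials are interior, and their multiples are spread.

Let $n_m(H)$ be the number of variables of $m$, counted with multiplicity, whose carrier meets $H$. By the defect form of Hall's theorem, the least possible number of unassigned labels in $U$ is
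$$\delta_U(m)=\max_{H\subseteq U}\big(|H|-2n_m(H)\big).\tag{1}$$

**Lemma 2.2.** *Let $F$ be an interior face of size $d-k$. If $k\le1$, then $F$ is spread. If $k=2$ and $F$ is not spread, then there are $y\in F$ and a three-element set $P\subseteq c(y)$ such that $F\setminus y$ is a facet of $\Gamma_{V\setminus P}$. In that case $F$ is spread on $V\setminus j$ for every $j\in P$.*

*Proof.* Suppose $|H|>2n$, where $n=n_F(H)$. Since $F$ is interior, $n\ge1$. The other $d-k-n$ vertices of $F$ form a face of $\Gamma_{V\setminus H}$, so $|H|\le n+k$. Thus $1\le n<k$.

This is impossible for $k\le1$. For $k=2$ it forces $n=1$ and $|H|=3$, and we take $P=H$. By the case $k=0$, the facet $F\setminus y$ is spread on $V\setminus P$. The vertex $y$ can take any two labels of $P$. ∎

## 3. The Frobenius operator

For a weight $t$ of degree $r$, define a weight $t^{[2]}$ of degree $2r$ on monomials by $t^{[2]}(m^2)=t(m)^2$, with value zero on monomials that are not squares. In characteristic 2,
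$$f^2\,t^{[2]}=(ft)^{[2]}.\tag{2}$$
Define a weight of degree $2r-d$ by
$$\operatorname{Fr}(t)=\Big(\prod_{i\in V}\theta_i\Big)\,t^{[2]}.$$
By (2), $\operatorname{Fr}(ft)=f^2\operatorname{Fr}(t)$.

Call $t$ a *partial stress* if, for each $j\in V$, the weight $\theta_jt$ vanishes on all monomials that are spread on $V\setminus j$.

**Lemma 3.1.** *Let $t$ be a weight of degree $r$.*

1. *If $t$ is a partial stress, then $\operatorname{Fr}(t)$ is a stress.*
2. *If $\operatorname{Fr}(t)=0$, then $t$ vanishes on spread monomials. When $2r>d$, it suffices that $\ell\operatorname{Fr}(t)=0$.*
3. *If $t$ is a stress, then $\operatorname{Fr}(t)=ht$ for some $h\in I$.*

*Proof.* (1) By (2),
$$\theta_j\operatorname{Fr}(t)=\Big(\prod_{i\ne j}\theta_i\Big)(\theta_jt)^{[2]}.$$
The right side evaluates $\theta_jt$ only on monomials spread on $V\setminus j$.

(2) Write $\prod_i\theta_i=\sum_\varphi a^\varphi x^\varphi$. Here $\varphi$ runs over the maps from labels to vertices with $i\in c(\varphi(i))$, and
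$$a^\varphi=\prod_i a_{i,\varphi(i)},\qquad x^\varphi=\prod_i\varphi(i).$$
For a monomial $f$,
$$\operatorname{Fr}(t)(f)=\sum_\varphi a^\varphi\,t^{[2]}(x^\varphi f).\tag{3}$$
The values $t^{[2]}(x^\varphi f)$ lie in the subfield $K^2$ of squares. The $a^\varphi$ are distinct squarefree monomials in the indeterminates, so they are linearly independent over $K^2$. If $\operatorname{Fr}(t)=0$, every term of (3) therefore vanishes. If $m$ is spread, then $m^2=x^\varphi f$ for some $\varphi$ and $f$, and so $t(m)=0$.

When $2r>d$, we can write $m^2=x^\varphi yf$ with $y$ a variable. The same argument then applies to $\ell\operatorname{Fr}(t)$, using the independence of the $a^\varphi\lambda_y$.

(3) We use (F2). Let $\int$ be a nonzero stress of degree $d$ on $\hat\Gamma$. Define $\operatorname{Fr}$ on $\hat\Gamma$ using the $\hat\theta_i$. As in (1), $\operatorname{Fr}(\int)$ is a stress of degree $d$, so it equals $\gamma\int$ for some $\gamma\in K$.

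Extend $t$ by zero on multiples of $z$. This gives a stress on $\hat\Gamma$, and extension by zero commutes with $\operatorname{Fr}$. By Poincaré duality, $t=g\int$ for some $g$. Since $zt=0$, we may take $g\in I$. Then
$$\operatorname{Fr}(t)=g^2\operatorname{Fr}\Big(\int\Big)=\gamma g\,t.\qquad∎$$

**Corollary 3.2.**

1. *If $v$ is a stress of degree $r>d/2$ and $\ell v$ is null, then $v$ vanishes on spread monomials.*
2. *A partial stress of degree $\ge d$ vanishes on spread monomials.*

*Proof.* In (1), $\ell\operatorname{Fr}(v)=h\,\ell v=0$ because $h\in I$. In (2), the image under $\operatorname{Fr}$ is a stress of degree $\ge d$, hence zero by (F1). Apply Lemma 3.1(2) in both cases. ∎

## 4. Proof of Theorem A

**Proposition 4.1 (descent).** *Let $d\ge2k$. Let $v$ be a stress of degree $d-k$ that is not null but vanishes on all spread monomials. Then there are a nonempty set $G\subsetneq V$ and a partial stress $t$ on $\Gamma_G$, of degree $|G|-\kappa$, such that:*

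1. *$t$ is nonzero on some monomial spread on $G$;*
2. *$\kappa\le k-2$ and $|G|-2\kappa>d-2k$;*
3. *if $\ell v$ is null, then $\ell t$ vanishes on all monomials spread on $G$.*

*Proof.* Among the interior monomials $m$ with $v(m)\ne0$, choose one for which $\delta=\delta_V(m)$ is least. By hypothesis $\delta>0$. Choose an inclusion-minimal $H\subseteq V$ with $|H|-2n_m(H)=\delta$, and put $G=V\setminus H$.

Write $m=\rho m_0$, where $\rho$ collects the variables whose carrier meets $H$. Since $m$ is interior, $c(\rho)\supseteq H$ and $\deg\rho\ge1$. Define
$$t(f)=v(\rho f)\qquad\text{for monomials } f \text{ of } \Gamma_G .$$

For $H'\subseteq G$ we have
$$\delta\ \ge\ |H\cup H'|-2n_m(H\cup H')=\delta+|H'|-2n_{m_0}(H').$$
So $m_0$ is spread on $G$. As $t(m_0)\neq0$, this proves (1).

From $|H|=2\deg\rho+\delta$ we get
$$\kappa=k-\deg\rho-\delta\le k-2,\qquad |G|-2\kappa=2\deg m_0-|G|=d-2k+\delta .$$
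This proves (2). It also shows that $\deg m_0>0$, so $G\ne\emptyset$.

We next claim the following. Suppose that $c(x)$ meets $H$. Suppose also that $f$ is spread on $G$, or is spread on $G\setminus j$ for some $j\in c(x)\cap G$. Then
$$v(\rho xf)=0.\tag{4}$$

To see this, pick $i\in c(x)\cap H$. By minimality of $H$ and formula (1), $\delta_{H\setminus i}(\rho)\le\delta-1$. The extra factor $x$ can take the label $i$, and also $j$ if needed. The factor $f$ takes the remaining labels of $G$. Thus $\rho xf$, if nonzero, is interior and has $\delta_V(\rho xf)\le\delta-1$. Our choice of $m$ gives (4).

Now let $j\in G$ and let $f$ be spread on $G\setminus j$. Expand the relation $v(\rho\theta_jf)=0$. By (4), the terms from vertices outside $\Gamma_G$ vanish. What remains is $(\theta_jt)(f)=0$. So $t$ is a partial stress.

Finally, let $f$ be spread on $G$, and suppose that $\ell v$ is null. Then $\rho f$ is interior, so $v(\rho\ell f)=0$. Applying (4) again gives $(\ell t)(f)=0$. ∎

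**Corollary 4.2.** *Let $k\le2$ and $d\ge2k$. A stress of degree $d-k$ that vanishes on spread monomials is null.*

*Proof.* Otherwise Proposition 4.1 gives a partial stress with $\kappa\le0$ that is nonzero on a spread monomial. This contradicts Corollary 3.2(2) for $\Gamma_G$. ∎

For $k=3$ we also need to understand the case $\kappa=1$.

**Proposition 4.3.** *Let $d\ge4$. Every partial stress $t$ of degree $d-1$ agrees on all spread monomials with a stress.*

*Proof.* We first check the conditions of Lemma 2.1 for a face $F$ of size $d-2$.

- If $c(F)=V\setminus j$, then $F$ is spread on $V\setminus j$, by Lemma 2.2 for $\Gamma_{V\setminus j}$. So $t(\theta_jF)=0$.
- If $F$ is spread, then $t(\theta_iF)=0$ for all $i$.
- If $F$ is interior and not spread, take $y$ and $P$ from Lemma 2.2. On the facet $F\setminus y$ of $\Gamma_{V\setminus P}$, the $\theta_i$ with $i\notin P$ are independent, and those with $i\in P$ vanish. So any $\eta$ involving no variable of $F$ is a combination of the $\theta_j$ with $j\in P$. For these, $t(\theta_jF)=0$, because $F$ is spread on $V\setminus j$.

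Hence some stress $t'$ agrees with $t$ on interior faces. The difference $e=t-t'$ is a partial stress vanishing on interior faces. By Lemma 3.1(2), it suffices to show that $\operatorname{Fr}(e)=0$. Since $\operatorname{Fr}(e)$ is a stress of degree $d-2$, it is enough to evaluate it on a face $F$ of that size.

A nonzero term of (3) requires $x^\varphi F=m^2$ with $\deg m=d-1$. Then $m=xF$ for a variable $x$, we have $x^\varphi=x^2F$, and $m$ is interior. We show that $e(xF)=0$. This is clear if $x\notin F$. So let $x\in F$; then $F$ is interior.

If $F$ is spread, the relations $e(\theta_iF)=0$ read
$$\sum_{x'\in F,\ i\in c(x')}a_{ix'}\,e(x'F)=0\qquad(i\in V).$$
By (F1), they force $e(x'F)=0$ for every $x'\in F$.

If $F$ is not spread, then $\varphi$ must send all three labels of $P$ to $y$, so $x=y$. For $j\in P$, the relation $e(\theta_jF)=0$ reads $a_{jy}\,e(yF)=0$. ∎

**Proof of Theorem A.** Let $v$ be a stress of degree $d-k$, where $k\le3$ and $d>2k$, and suppose that $\ell v$ is null. By Corollary 3.2(1), $v$ vanishes on spread monomials. For $k\le2$, Corollary 4.2 gives $(\ast_k)$.

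Let $k=3$, and suppose that $v$ is not null. Take $G,t,\kappa$ from Proposition 4.1. Corollary 3.2(2) excludes $\kappa\le0$, so $\kappa=1$. Then $|G|-2>d-6\ge1$, so $|G|\ge4$.

Now work on $\Gamma_G$. By Proposition 4.3, $t$ agrees on spread monomials with a stress $t'$ of degree $|G|-1$. Multiples of spread monomials are spread, so Proposition 4.1(3) shows that $\ell t'$ vanishes on spread monomials. By Corollary 4.2, the stress $\ell t'$, of degree $|G|-2$, is null. By Corollary 3.2(1), $t'$ vanishes on spread monomials, and hence so does $t$. This contradicts Proposition 4.1(1), and proves $(\ast_3)$.

The weak Lefschetz property for $d\le8$ follows by duality.

The strong Lefschetz property for $d\le4$ is in [LS]. For $d=5$, the map $\ell:L^2\to L^3$ is bijective by $(\ast_2)$, and it remains to treat $\ell^3:L^1\to L^4$. Let $v$ be a stress of degree 4 with $\ell^3v$ null. With $h\in I$ as in Lemma 3.1(3),
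$$\ell\operatorname{Fr}(\ell v)=\ell^3\operatorname{Fr}(v)=h\,\ell^3v=0 .$$
By Lemma 3.1(2) and Corollary 4.2, $\ell v$ is null. By $(\ast_1)$, so is $v$.

Finally we pass to characteristic 0. By duality, each assertion says that an inclusion
$$\ell^aI_{r-a}+(\theta R)_r\ \subseteq\ I_r+(\theta R)_r$$
is an equality. The right side has dimension $\dim R_r-h_r(\Gamma)+w_r$ in both characteristics. The left side is the image of a matrix over $\mathbb Z[a_{ix},\lambda_x]$, and the rank of such a matrix cannot increase on reduction modulo 2. So equality in characteristic 2 implies equality in characteristic 0. ∎

## 5. Proof of Theorem B

We now work over $\mathbb R$. For a fan $\Sigma$ with convex support, put $\chi(\Sigma)=\sum_j(-1)^jw_j$, and let $s(\Sigma)$ be the signature of the form on the middle part of $W(\Sigma)$. Both are $0$ in odd dimension and $1$ in dimension zero.

A *pure sheaf* on a fan is a flabby, locally free, graded module of finite type over the sheaf of conewise polynomial functions. Let $\mathcal L^\tau$ be the simple pure sheaf based at $\tau$, generated there in degree 0. Its cellular complex is, up to shift, the minimal complex $\mathcal K[\tau]$. We use the following results.

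**(G1)** [K, Theorem 1.3] If $\Sigma$ carries a strictly convex conewise linear function, then $W(\Sigma)$ satisfies hard Lefschetz and the Hodge–Riemann relations, with sign $(-1)^j$ on primitive classes of degree $j$. In particular $s(\Sigma)=\chi(\Sigma)$. We call such fans projective.

**(G2)** [K, Theorem 2.4] A nonzero morphism $\mathcal L^\tau\to\mathcal L^{\tau'}$ of degree $e$ has $2e\ge\dim\tau-\dim\tau'$. If equality holds, then $\tau=\tau'$ and the morphism is a scalar.

**(G3)** [BL2, BBFK2] Pure sheaves have an additive duality $D$, and $D\mathcal L^\tau$ is $\mathcal L^\tau$ shifted to be generated in degree $\dim\tau$. On a convex fan, or on a single cone, sections of $D\mathcal F$ are naturally dual to sections of $\mathcal F$ vanishing on the boundary. The functor $D$ commutes with direct image under subdivision. Thus, if $\mathcal F$ is the direct image of the intersection cohomology sheaf of a subdivision $\Sigma'\to\Sigma$, there is an isomorphism $\mathcal F\to D\mathcal F$ inducing the intersection pairings of $\Sigma'$ and of each $\Sigma'|_\tau$.

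Fix $\Sigma$, of dimension $2k$.

**Lemma 5.1.** *There are integers $b_\tau,c_\tau$, indexed by the even-dimensional cones of $\Sigma$, with $b_0=s(\Sigma)$ and $c_0=\chi(\Sigma)$, such that for every subdivision $\Sigma'$ of $\Sigma$,*
$$s(\Sigma')=\sum_\tau b_\tau\,s(\Sigma'|_\tau),\qquad \chi(\Sigma')=\sum_\tau c_\tau\,\chi(\Sigma'|_\tau).$$

*Proof.* Decompose $\mathcal F=\bigoplus_\tau W_\tau\otimes\mathcal L^\tau$, where $W_\tau=W(\Sigma'|_\tau)$. Reduce the map $\mathcal L^\tau(\Sigma,\partial\Sigma)\to\mathcal L^\tau(\Sigma)$ modulo linear functions, and let $M_\tau$ be its image. Then $M_\tau$ does not depend on $\Sigma'$, we have $M_0=W(\Sigma)$, and
$$W(\Sigma')=\bigoplus_\tau W_\tau\otimes M_\tau .$$
Evaluating Hilbert series at $-1$ gives the second formula.

Give the summand $W_\tau^j\otimes\mathcal L^\tau$ the *level* $p=2j-\dim\tau$. The component of $\mathcal F\to D\mathcal F$ pairing the summands $(\tau,j)$ and $(\tau',j')$ is made of morphisms $\mathcal L^\tau\to\mathcal L^{\tau'}$ of degree $j+j'-\dim\tau'$. By (G2), it vanishes if $p+p'<0$. It also vanishes if $p+p'=0$ and $\tau\ne\tau'$.

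Suppose $p+p'=0$ and $\tau=\tau'$. By (G2) the component is determined by its stalk at $\tau$. It is therefore the intersection pairing of $W_\tau$ tensored with a fixed self-duality of $\mathcal L^\tau$. That self-duality induces a perfect pairing $\beta_\tau$ on $M_\tau$, independent of $\Sigma'$.

Let $Z_p$ be the level $p$ part of $W^k(\Sigma')$. We have shown that $Z_p\perp Z_{p'}$ for $p+p'<0$, and that $Z_p\times Z_{-p}$ is a perfect pairing. So $Z_{<0}$ is isotropic, with orthogonal space $Z_{\le0}$. The signature of $W^k(\Sigma')$ is therefore that of the orthogonal sum
$$Z_0=\bigoplus_{\dim\tau\text{ even}}W_\tau^{\dim\tau/2}\otimes M_\tau^{\,k-\dim\tau/2}.$$
Take $b_\tau$ to be the signature of $\beta_\tau$ on $M_\tau^{\,k-\dim\tau/2}$. ∎

**Proof of Theorem B.** Put $e_\tau=b_\tau-c_\tau$. If $\Sigma'$ is projective, then so is each $\Sigma'|_\tau$. By (G1) and Lemma 5.1,
$$\sum_\tau e_\tau\,\chi(\Sigma'|_\tau)=0.\tag{5}$$

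Choose a projective simplicial subdivision $\Sigma_0$ of $\Sigma$. For example, cut the support by all hyperplanes spanned by codimension-one cones, and then subdivide barycentrically.

Let $\tau\in\Sigma$ have even dimension $m>0$. Let $\Sigma_\tau$ be the stellar subdivision of $\Sigma_0$ at an interior ray of an $m$-dimensional cone of $\Sigma_0|_\tau$. It is again projective, and it agrees with $\Sigma_0$ over every cone not containing $\tau$.

Over $\tau$, the $h$-polynomial increases by $q+\dots+q^{m-1}$, while the boundary is unchanged. The space $W_\tau$ is the kernel of the surjective restriction to the boundary, taken modulo linear functions [K, Lemma 2.6]. Its Hilbert series thus increases by the same polynomial, whose value at $q=-1$ is $-1$.

Subtracting the equations (5) for $\Sigma_\tau$ and $\Sigma_0$ now expresses $e_\tau$ as a linear combination of the $e_\alpha$ with $\alpha\supsetneq\tau$. By descending induction, $e_\tau=0$ for all $\tau\ne0$. Equation (5) for $\Sigma_0$ then gives $e_0=0$, that is, $s(\Sigma)=\chi(\Sigma)$.

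Finally, by symmetry of the $w_j$,
$$-w_k\le(-1)^ks(\Sigma)=w_k-2(w_{k-1}-w_{k-2}+\cdots).$$
This is the stated inequality. ∎

## 6. Proof of Theorem C

The proof is a vertex-by-vertex perturbation, in the spirit of [Ad], guided here by a height function.

For a simplicial fan with chosen ray generators, let $x_p$ be the conewise linear function equal to 1 at the generator $p$ and 0 at the others. Let $\int$ be the degree map on conewise polynomials vanishing on the boundary. Multiplying by $x_p$ and applying $\int$ is the same as restricting to the quotient fan $\Sigma/p$ and applying its degree map.

**Lemma 6.1.** *Let $\Sigma$ be a simplicial fan of dimension $d\ge2$ with convex support. Let $A$ be a set of interior rays. Suppose some linear form $\xi$ is positive on all rays in the closed stars of the rays of $A$. Then, for generic $\ell_1,\dots,\ell_{d-2}$, the form*
$$(u,u')\mapsto\int uu'\,\ell_1\cdots\ell_{d-2}$$
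*is nondegenerate on $\operatorname{span}(x_a:a\in A)$.*

*Proof.* Scale the generators in these stars so that $\xi=1$ on them. We use induction on $d$.

For $d=2$, up to a positive constant,
$$\int u^2=-\sum_{pq}\frac{(u(p)-u(q))^2}{|p-q|},$$
summed over the edges in these stars. This is negative definite on functions vanishing at the vertices outside $A$.

Let $d>2$. Order the vertices $p_1,p_2,\dots$ of these stars by a generic linear height function $\eta$. For $a\in A$, let $p_{i(a)}$ be the lowest vertex of its closed star. Since $a$ is interior, $p_{i(a)}\ne a$. Put $A_i=\{a\in A:i(a)=i\}$.

Take $\ell_{d-2}=\sum_i\varepsilon^{2i}x_{p_i}$, and use the basis $\varepsilon^{-i(a)}x_a$. The product $x_ax_{a'}x_{p_i}$ vanishes unless $i\ge\max(i(a),i(a'))$. As $\varepsilon\to0$, the matrix of the form therefore tends to a block diagonal matrix. Its $i$-th block is
$$\Big(\int x_ax_{a'}\,x_{p_i}\,\ell_1\cdots\ell_{d-3}\Big)_{a,a'\in A_i}.$$

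This block is the form of the lemma for $\Sigma/p_i$ and $A_i$. The hypothesis holds there, with the linear form $\eta-\eta(p_i)\xi$. By induction, all blocks are nonsingular for generic $\ell_1,\dots,\ell_{d-3}$. So the determinant of the original form is not identically zero. ∎

To prove Theorem C, let $A$ be the set of all interior rays. A suitable $\xi$ exists because the support is pointed. The $x_a$ span $W^1$, so Lemma 6.1 shows that $\ell_1\cdots\ell_{d-2}:W^1\to W^{d-1}$ is injective. It is bijective because $w_1=w_{d-1}$. Each partial product $W^1\to W^j$ is then injective. ∎
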